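\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\e}{\epsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\stay}{\mathscr S}

\begin{document}

\title[Optimal growth in the LDP for ZRP]{The optimal growth condition in large deviations for additive functionals of one-dimensional zero-range processes}
\author{Claude}
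\date{Autonomous unpublished manuscript}

\begin{abstract}
We study time integrals of local functions of the symmetric zero-range process on a one-dimensional torus with $N$ sites, on the diffusive scale. We prove that a sample path large deviation principle with speed $N$ and a good rate function holds if and only if the local function is $o(k^2\log k)$, where $k$ is the number of particles in its support. At and above this threshold, a short-lived cluster of particles can produce the deviation. For growth $k^p$ with $p>2$ and asymptotically linear jump rates, we obtain a large deviation principle with speed $N^{2/p}(\log N)^{1-1/p}$ and an explicit rate function. At the threshold, for independent particles, we compute the exact cost of the cluster.
\end{abstract}

\maketitle

\section{Introduction}

An additive functional is the time integral of an observable along a Markov process. When the process is a conservative particle system and the observable is attached to a fixed site, its large deviations involve two scales. The observable is microscopic, but the cheapest way to bias it is usually to deform the macroscopic density around that site.

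Seo and Tsunoda \cite{st26} made this picture rigorous for the symmetric zero-range process on a torus with $N$ sites. For a local Lipschitz function $h$ with equilibrium mean $H(r)$ at density $r$, they proved that $\int_0^Th(\eta_t)dt$ satisfies a large deviation principle with speed $N$. The rate at $a$ is the least cost of a density trajectory $\rho$ with $\int_0^TH(\rho(t,0))dt=a$.

The Lipschitz condition limits $h$ to linear growth. It excludes the number of pairs of particles at a site, products of occupation numbers, and all higher moments. Some restriction is needed, as the following heuristic shows. Placing $k$ particles at the origin costs about $k\log k$, and keeping them there for a microscopic time $s$ costs about $ks$. Both costs are of order $N$ when $k\approx N/\log N$ and $s\approx\log N$. Such a cluster is invisible in the empirical density, but it changes the additive functional by $h(k)s/N^2$. This change is of order one when $h(k)\approx k^2\log k$.

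We prove that this is the exact threshold, and we describe what happens beyond it. Under the assumptions of \cite{st26} on the jump rate $g$, Theorem \ref{thm:main} shows that the additive functional satisfies a sample path large deviation principle with speed $N$ and a good rate function if and only if $h=o(k^2\log k)$. No regularity of $h$ is required. The principle holds jointly with the empirical measure and uniformly in the observed site. Theorem \ref{thm:super} treats growth $k^p$, $p>2$, when $g(k)/k$ converges. For such rates, the two theorems settle the problem for all local polynomials. Theorem \ref{thm:crit} treats the threshold itself for independent particles. There a macroscopic deformation and a cluster have costs of the same order, and the two costs add up.

The main difficulty is that a quadratic observable has no finite exponential moment. We therefore kill the process when its entropy becomes large. For the killed process, we apply a Sobolev inequality to the position of one particle, on a length scale determined by the other particles. Above the threshold, the exact constant comes from a Lyapunov function built from a truncated entropy. At the threshold, the Mecke formula reduces the problem to a sharp exponential inequality for the local time of one random walk, similar in form to Moser's inequality \cite{mos71}. We do not determine the rate function at the threshold for interacting particles, or for growth strictly between $k^2\log k$ and all powers $k^p$, $p>2$.

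We now describe related work. Fluctuations of additive functionals are studied in \cite{kv86,gj13}. Large deviations of occupation times are treated in \cite{cg84,ben96} for independent particles and in \cite{lan92,cll04} for the exclusion process, for which a local super-exponential estimate is proved in \cite{ajv18}. The closest result to ours is \cite{st26}. We follow its scheme of local replacement followed by an approximate contraction. We also use the change of variables that moves one particle, as in \cite{lan92,ben96} and \cite[Lemma 4.7]{st26}. The identification of local equilibrium by compactness goes back to \cite{gpv88}. For the Ornstein--Uhlenbeck process, a change of speed for rapidly growing observables was predicted in \cite{nt18} and proved in \cite{bblz22,fer24}.

Section \ref{sec:model} contains the model and the results, and Section \ref{sec:apriori} the a priori estimates. Sections \ref{sec:repl} and \ref{sec:ldp} prove the replacement theorem and the sample path principle. Sections \ref{sec:super} and \ref{sec:crit} deal with growth above and at the threshold.

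The following conventions are in force.
\begin{itemize}
\item $\N:=\{0,1,\dots\}$, $\R_+:=[0,\infty)$, and LDP means large deviation principle.
\item The positive constants $c,C$ may vary between lines and never depend on $N$.
\item $(\tau_x\eta)(y):=\eta(x+y)$, and $\mf e_x$ is the configuration with one particle, at $x$.
\item For $u$ on $\Z$ or on a discrete torus, $\nabla u(x):=u(x+1)-u(x)$, $\|u\|$ is the $\ell^2$-norm, and $\mc D(u):=\frac12\|\nabla u\|^2$.
\item $\sigma(r):=r\log(e+r)$ and $w(r):=r^2\log(e+r)$. Both are convex and increasing on $\R_+$, and $w(2r)\le8w(r)$.
\end{itemize}

\section{Model and results}\label{sec:model}

\subsection{Zero-range process}

Let $\T_N:=\Z/N\Z$ and $X_N:=\N^{\T_N}$. The process $(\eta_t)$ has generator
\[
L_Nf(\eta):=\frac{N^2}2\sum_{x\in\T_N}\sum_{y=x\pm1}g(\eta(x))\,[f(\eta-\mf e_x+\mf e_y)-f(\eta)].
\]
As in \cite{st26}, we assume that $g(0)=0<g(k)$ for $k\ge1$, and that
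\begin{align}
&\sup_k|g(k+1)-g(k)|<\infty,\tag{LG}\label{LG}\\
&\inf\{g(k_1)-g(k_2):k_1\ge k_2+k_0\}>0\quad\text{for some }k_0.\tag{M}\label{M}
\end{align}
Then $c_0k\le g(k)\le C_0k$ for some $c_0,C_0>0$.

For $\phi\ge0$, let $\tilde\nu_\phi$ be the product measure whose marginals give mass $\phi^k/(Z(\phi)g(1)\cdots g(k))$ to $k$, where $Z(\phi)$ is the normalization. Let $\Phi(\rho)$ be the value of $\phi$ for which the mean is $\rho$, and put $\nu_\rho:=\tilde\nu_{\Phi(\rho)}$. These measures are reversible, $\Phi$ is a homeomorphism of $\R_+$, and $c_0\rho\le\Phi(\rho)\le C_0\rho$. We fix $\alpha,T>0$. We write $\PP=\PP_\alpha$ and $\EE$ for the process started from $\nu:=\nu_\alpha$, and $\EE_\eta$ for the process started from $\eta$.

\subsection{Large deviations for empirical measure}

Let $\T:=\R/\Z$ and $\pi_t^N:=N^{-1}\sum_x\eta_t(x)\delta_{x/N}$. The path $\pi^N$ belongs to the Skorokhod space $\Omega_T:=D([0,T],\mc M_+(\T))$. We use the Skorokhod metric $d$ built on the bounded Lipschitz distance, so that adding a particle moves $\pi^N$ by at most $1/N$.

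Put $I_\alpha(\pi):=\infty$ unless $\pi_t(d\theta)=\rho(t,\theta)d\theta$ for all $t$ and $\sqrt{\Phi(\rho)}\in L^2([0,T];H^1(\T))$. In that case, put
\begin{align*}
I_\alpha(\pi):={}&\int_\T\Big[\rho(0,\theta)\log\frac{\Phi(\rho(0,\theta))}{\Phi(\alpha)}-\log\frac{Z(\Phi(\rho(0,\theta)))}{Z(\Phi(\alpha))}\Big]d\theta\\
&+\sup_{G\in C^{1,2}}\Big\{\langle\pi_T,G_T\rangle-\langle\pi_0,G_0\rangle-\int_0^T\!\!\int_\T\Big[\rho\,\partial_tG+\frac{\Phi(\rho)}2\big(\partial_\theta^2G+(\partial_\theta G)^2\big)\Big]d\theta\,dt\Big\}.
\end{align*}
If $I_\alpha(\pi)<\infty$, then $\rho(t,\cdot)$ has a continuous version for almost every $t$, and we always use this version. The next statement is \cite[Theorem 2.1]{st26}, where it is derived from \cite{bkl95,fg23,fgh25}. It is the only result of \cite{st26} that we use.

\begin{theorem}\label{thm:emp}
The sequence $\pi^N$ satisfies an LDP in $\Omega_T$ with speed $N$ and good rate function $I_\alpha$.
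\end{theorem}

\subsection{Large deviations for additive functionals}

Let $h:\N^\Z\to\R$ depend only on the coordinates in a finite interval $A$, and write $|\eta|_A:=\sum_{x\in A}\eta(x)$. We call $h$ \emph{subcritical} if
\[
h(\eta)/w(|\eta|_A)\to0\quad\text{as }|\eta|_A\to\infty.
\]
Local Lipschitz functions and local polynomials of degree two are subcritical. Define
\[
\Gamma_h^N(t,x/N):=\int_0^th(\tau_x\eta_s)ds,\qquad \Gamma^N_h(t):=\Gamma^N_h(t,0),
\]
and extend the first function to $[0,T]\times\T$ by linear interpolation in space. For $h$ of polynomial growth and $I_\alpha(\pi)<\infty$, define, whenever the integral exists,
\[
H(\rho):=E_{\nu_\rho}[h],\qquad \Xi_h(\pi)(t,\theta):=\int_0^tH(\rho(s,\theta))ds.
\]

\begin{theorem}\label{thm:main}
For a local function $h$, the following are equivalent.
\begin{enumerate}
\item[(a)] $h$ is subcritical.
\item[(b)] $\Gamma_h^N(\cdot)$ satisfies an LDP in $C([0,T])$ with speed $N$ and a good rate function.
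\end{enumerate}
If they hold, then $\Xi_h(\pi)$ is continuous whenever $I_\alpha(\pi)<\infty$, and $(\pi^N,\Gamma_h^N)$ satisfies an LDP in $\Omega_T\times C([0,T]\times\T)$ with speed $N$. The rate function is good, equals $I_\alpha(\pi)$ at $(\pi,\Xi_h(\pi))$, and is infinite elsewhere. In particular, $\Gamma_h^N(T)$ satisfies an LDP with speed $N$ and good rate function
\begin{equation}\label{psi}
\psi_h(a):=\inf\Big\{I_\alpha(\pi):I_\alpha(\pi)<\infty,\ \int_0^TH(\rho(t,0))dt=a\Big\}.
\end{equation}
\end{theorem}

For Lipschitz $h$, the last assertion is \cite[Theorems 2.2 and 3.1]{st26}. Even for this assertion alone, the growth condition cannot be relaxed.

\begin{proposition}\label{prop:sharp}
Let $W:\N\to\R_+$ satisfy $\varlimsup_kW(k)/w(k)>0$. There is a local function $h$ with $0\le h(\eta)\le W(\eta(0))$ for which $\Gamma_h^N(T)$ violates the large deviation upper bound with speed $N$ and rate function \eqref{psi}.
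\end{proposition}

The proof of Theorem \ref{thm:main} rests on a replacement estimate. For $0<\e<1/2$, let $\iota_\e(\theta):=\e^{-1}(1-|\theta|/\e)_+$ and $\pi_t^\e(\theta):=\langle\pi_t,\iota_\e(\cdot-\theta)\rangle$.

\begin{theorem}\label{thm:repl}
If $h$ is subcritical, then for every $\delta>0$,
\[
\lim_{\e\to0}\varlimsup_{N\to\infty}\frac1N\log\PP\Big(\max_{x\in\T_N}\sup_{t\le T}\Big|\int_0^t\big[h(\tau_x\eta_s)-H(\pi_s^{N,\e}(x/N))\big]ds\Big|>\delta\Big)=-\infty.
\]
\end{theorem}

We turn to faster growth. Let $p>2$ and suppose that
\begin{equation}\label{hom}
h(\eta)=h_\infty(\eta|_A)+o(|\eta|_A^p)\quad\text{as }|\eta|_A\to\infty,
\end{equation}
where $h_\infty:\R_+^A\to\R$ is continuous and positively homogeneous of degree $p$. Set
\[
\Theta_\pm:=\sup\Big\{\frac{(\pm h_\infty(u^2|_A))_+}{\mc D(u)}:\ u:\Z\to\R_+\text{ finitely supported},\ \|u\|=1\Big\}.
\]
These constants are finite by \eqref{agmon} below.

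\begin{theorem}\label{thm:super}
Assume \eqref{hom} and $g(k)/k\to\kappa$, and let $a_*:=TH(\alpha)$. Then $\Gamma^N_h(T)$ satisfies an LDP with speed $N^{2/p}(\log N)^{1-1/p}$ and good rate function $J$, where $J(a_*)=0$ and
\[
J(a_*\pm b)=\frac2{p-1}\Big(\frac{p(p-1)\kappa b}{2\Theta_\pm}\Big)^{1/p},\qquad b>0.
\]
The value is $\infty$ when $\Theta_\pm=0$.
\end{theorem}

\begin{remark}\rm
Every local polynomial of degree $p\ge3$ satisfies \eqref{hom}, with $\Theta_++\Theta_->0$. For $h=\eta(0)^p$ we have $\Theta_-=0$ and
\[
\Theta_+=p^{p/2}(p-2)^{p/2-1}(p-1)^{1-p}.
\]
Indeed, the geometric profiles are the ground states of the discrete Laplacian with a point potential. They therefore minimize $\mc D(u)$ under the constraints $\|u\|=1$ and $u(0)^2=z$, and the minimum is $1-\sqrt{1-z^2}$. Maximizing $z^p/(1-\sqrt{1-z^2})$ gives the stated value.
\end{remark}

Finally we consider the threshold. With $\mathrm B$ the beta function and $\mf y(0):=0$, put
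\[
\mf y(\mu):=\frac{\sqrt{2\pi}}{\mathrm B(\mu,1/2)},\qquad
\mf m(s):=\sup_{\mu\ge0}\Big\{\mu-\frac{\mf y(\mu)^2}{2s}\Big\},\qquad
\mf c:=\Big(2-8\int_0^1\mf m(s)ds\Big)^{1/2}.
\]
The function $\mf y$ is an increasing homeomorphism of $\R_+$, and Watson's inequality \cite{wat59} states that
\begin{equation}\label{watson}
\mu-1/4\le\mf y(\mu)^2/2\le\mu.
\end{equation}
Hence $\mf m$ is nondecreasing, $0\le\mf m\le1/4$ on $(0,1]$, and $\mf m(s)<1/4$ for $s<1$. In particular $\mf c>0$.

\begin{theorem}\label{thm:crit}
Let $g(k)=k$ and $h(\eta)=w(\eta(0))$. Then $(\pi^N,\Gamma_h^N(T))$ satisfies an LDP in $\Omega_T\times\R$ with speed $N$. The rate function is good and equals
\[
I_\alpha(\pi)+\mf c\,\Big(a-\int_0^TH(\rho(t,0))dt\Big)^{1/2}
\]
if $I_\alpha(\pi)<\infty$ and $a\ge\int_0^TH(\rho(t,0))dt$. It is infinite otherwise.
\end{theorem}

\section{A priori estimates}\label{sec:apriori}

The main result of this section is Proposition \ref{prop:key}, which bounds high occupation numbers at a single site by the Dirichlet form. We first collect some tools.

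Let $\varphi:=\Phi(\alpha)$. For a probability density $f$ with respect to $\nu$, write $E_f$ for expectation under $f\nu$ and set $u_\xi(x):=\sqrt{f(\xi+\mf e_x)}$. Since $g(\xi(x)+1)\nu(\xi+\mf e_x)=\varphi\,\nu(\xi)$, we have
\begin{equation}\label{cov}
\begin{split}
&E_f[g(\eta(x))F(\eta-\mf e_x)]=\varphi E_\nu[F(\xi)u_\xi(x)^2],\\
&D(f):=-N^{-2}E_\nu[\sqrt f\,L_N\sqrt f]=\varphi E_\nu[\mc D(u_\xi)].
\end{split}
\end{equation}
The linear bounds on $g$ also give
\begin{equation}\label{site}
(Ck)^{-k}\le\nu(\eta(0)=k)\le(C/k)^k,\qquad k\ge1.
\end{equation}
For $u$ on $\{-\ell,\dots,\ell\}$ and $|x|\le\ell$, we have $2u(0)^2-u(x)^2-u(-x)^2\le\sum|\nabla(u^2)|\le2\|u\|\|\nabla u\|$. Averaging over $x$ gives the first of the inequalities
\begin{equation}\label{agmon}
u(0)^2\le\|u\|\|\nabla u\|+\frac{\|u\|^2}{2\ell+1},\qquad \|u\|_\infty^4\le2\|u\|^2\mc D(u).
\end{equation}
The second, for $u\in\ell^2(\Z)$, follows by letting $\ell\to\infty$.

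For $\mc G\subset X_N$, let $\stay_t(\mc G)$ be the event that $\eta_s\in\mc G$ for all $s\le t$. The generator of the process killed outside $\mc G$ is symmetric. By conservation of mass, it is a direct sum of finite matrices. For finite $\mc G$, the Feynman--Kac formula therefore gives
\begin{equation}\label{FK}
\EE\big[e^{\int_0^tV(\eta_s)ds};\stay_t(\mc G)\big]\le\exp\Big\{t\sup_f\big(E_f[V]-N^2D(f)\big)\Big\},
\end{equation}
where $f$ ranges over densities supported in $\mc G$. For a bounded density $f$, we can bound $\one\{f>0\}$ from below by $\sqrt{f/\|f\|_\infty}$ and apply Jensen's inequality to the spectral measure of $\sqrt f$. This gives
\begin{equation}\label{hold}
\PP\big(\stay_t(\{f>0\})\big)\ge\|f\|_\infty^{-1}e^{-tN^2D(f)}.
\end{equation}

We use \eqref{hold} for the following densities. Fix an interval $\Lambda$, integers $k_x\ge0$ and $n\ge1$. Let $f\nu$ be the product measure that is uniform on $\{k_x,\dots,k_x+n-1\}$ at $x\in\Lambda$ and agrees with $\nu$ at the other sites. Put $\phi:=\sqrt{f\nu}\in\ell^2(X_N)$ and $\phi_x(\xi):=\sqrt{g(\xi(x)+1)}\,\phi(\xi+\mf e_x)$. Then $\phi_x=\sqrt\varphi\,\phi$ for $x\notin\Lambda$, and by \eqref{cov} and \eqref{site},
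\begin{equation}\label{box}
D(f)=\frac12\sum_x\|\phi_{x+1}-\phi_x\|^2,\qquad\log\|f\|_\infty\le\sum_{x\in\Lambda}(k_x+n)\log(C(k_x+n)).
\end{equation}
Taking $n=1$, we find that every $\zeta\in\N^A$ with $k\ge1$ particles satisfies
\begin{equation}\label{freeze}
\PP(\eta_s|_A=\zeta\text{ for all }s\le t)\ge\exp\{-C\sigma(k)-CtN^2k\}.
\end{equation}

The next lemma turns static estimates into estimates that are uniform in time.

\begin{lemma}\label{lem:enter}
Let $\mc B,\mc G\subset X_N$, $V\ge0$, and $U:=\sup_{t\le T,\eta\in\mc G}\EE_\eta[e^{\int_0^tV(\eta_s)ds};\stay_t(\mc G)]$. For $0<\gamma<1$,
\[
\EE\big[e^{\int_0^TV(\eta_s)ds};\ \stay_T(\mc G),\ \eta_t\in\mc B\text{ for some }t\le T\big]\le C_\gamma N^3U^2\nu(\mc B)^{1-\gamma}.
\]
In particular, $\mc B$ is visited with probability at most $C_\gamma N^3\nu(\mc B)^{1-\gamma}$.
\end{lemma}

\begin{proof}
Bound the indicator of a visit by $\one\{\eta_0\in\mc B\}$ plus the number of jumps that end in $\mc B$. Given a jump from $\eta'$ to $\eta$ at time $t$, the future and the time-reversed past are independent copies of the process, started from $\eta$ and $\eta'$. Each contributes a factor at most $U$. By reversibility, jumps ending at $\eta$ occur with intensity $N^2\nu(\eta)\sum_xg(\eta(x))$. Since $U\ge1$, the left-hand side is at most $U^2E_\nu[(1+TN^2\sum_xg(\eta(x)))\one_{\mc B}]$, and H\"older's inequality completes the proof.
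\end{proof}

Let $C_1:=2\log E_\nu[e^{\sigma(\eta(0))/2}]$, which is finite by \eqref{site}. For $\Sigma\ge C_1$, define the finite set
\[
\mc G_\Sigma:=\Big\{\eta:\sum_{x\in\Lambda}\sigma(\eta(x))\le C_1|\Lambda|+\Sigma\ \text{ for every interval }\Lambda\subset\T_N\Big\}.
\]
Chebyshev's inequality gives $\nu(\mc G_\Sigma^c)\le N^2e^{-\Sigma/2}$, so that by Lemma \ref{lem:enter},
\begin{equation}\label{exit}
\PP(\stay_T(\mc G_\Sigma)^c)\le CN^4e^{-\Sigma/4}.
\end{equation}

\begin{proposition}\label{prop:key}
Let $q:\N\to\R_+$ satisfy $q(k+1)\le\beta q(k)$ for $k\ge1$. There is a constant $C$, depending only on $\beta,g,\alpha$, such that for $N\ge2$, $\Sigma\ge C_1$ and every density $f$ supported in $\mc G_\Sigma$,
\[
E_f[\eta(0)q(\eta(0))]\le C\max_{k:\,\sigma(k)\le C(1+\Sigma/N)}kq(k)+C\,\Sigma\,D(f)\sup_{k\ge1}\frac{q(k)}{\sigma(k)}.
\]
\end{proposition}

\begin{proof}
Let $B\ge2$, and let $\mc K$ be the set of $k$ with $\sigma(B^2)(1+\Sigma/N)\le\sigma(k)\le2\Sigma$. For $k\in\mc K$, put $\ell_k:=\lceil B\Sigma/\sigma(k)\rceil$. Then $k\ge B^2$, $\ell_k\le N-1$ and $\ell_k\le2B\Sigma/\sigma(k)$. By the Schwarz inequality,
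\[
u_\xi(0)^2\le\frac2{\ell_k}\sum_{x=1}^{\ell_k}u_\xi(x)^2+4\ell_k\mc D(u_\xi).
\]
Take $k=\xi(0)+1$, multiply by $\varphi q(k)\one\{k\in\mc K\}$, and integrate in $\xi$. By \eqref{cov},
\begin{equation}\label{absorb}
c_0E_f[\eta(0)q(\eta(0));\eta(0)\in\mc K]\le E_f\Big[\frac{2C_0q(k)}{\ell_k}\sum_{x=1}^{\ell_k}\eta(x);k\in\mc K\Big]+8B\Sigma D(f)\sup\frac q\sigma,
\end{equation}
where now $k=\eta(0)+1$. Every $j\in\N$ satisfies $j\le\sqrt k+2\sigma(j)/\log(e+k)$. Hence, on $\mc G_\Sigma$ and for $k\in\mc K$,
\[
\frac1{\ell_k}\sum_{x=1}^{\ell_k}\eta(x)\le\sqrt k+\frac{2(C_1+\Sigma/\ell_k)}{\log(e+k)}\le\frac{(3+2C_1)k}B.
\]
Moreover $kq(k)\le2\beta\,\eta(0)q(\eta(0))$. For a large fixed $B$, the first term on the right of \eqref{absorb} is therefore at most $(c_0/2)E_f[\eta(0)q(\eta(0))]$. On $\mc G_\Sigma$ we always have $\sigma(\eta(0))\le2\Sigma$, so the values $\eta(0)\notin\mc K$ are covered by the maximum in the statement. The claim follows.
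\end{proof}

Take $q=\sigma$ and $\Sigma=\lambda N$, with $\lambda\ge1$ and $N$ large. Since $w\le\sigma^2$, every density $f$ supported in $\mc G_{\lambda N}$ satisfies
\begin{equation}\label{wf}
\max_xE_f[w(\eta(x))]\le C_2\lambda(\lambda+ND(f)).
\end{equation}
Let $\mc W_N:=\max_x\int_0^Tw(\eta_t(x))dt$. By \eqref{FK} with $V=Nw(\eta(x))/(C_2\lambda)$ and \eqref{exit},
\[
\PP(\mc W_N\ge a)\le Ne^{-Na/(C_2\lambda)+NT\lambda}+CN^4e^{-\lambda N/4}.
\]
The choice $\lambda=\sqrt{a/(2C_2T)}$ yields
\begin{equation}\label{tail}
\varlimsup_{N\to\infty}\frac1N\log\PP(\mc W_N\ge a)\le-c\sqrt a,\qquad a\ge2C_2T.
\end{equation}

\section{Proof of Theorem \ref{thm:repl}}\label{sec:repl}

Throughout this section $h$ is subcritical. We first bound $H$. The identity $E_{\nu_\rho}[g(\eta(0))\eta(0)^j]=\Phi(\rho)E_{\nu_\rho}[(\eta(0)+1)^j]$ gives $E_{\nu_\rho}[\eta(0)^3]\le C(1+\rho)^3$ by induction on $j$. Using $w(k)\le w(r)(1+k^3/r^3)$ with $r=1+\rho$, we obtain
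\begin{equation}\label{Hw}
E_{\nu_\rho}[w(\eta(0))]\le C(1+w(\rho)).
\end{equation}
Thus $H$ is continuous, and for every $\gamma>0$,
\begin{equation}\label{small}
|h(\eta)|\le C_\gamma+\gamma\sum_{x\in A}w(\eta(x)),\qquad|H(\rho)|\le C_\gamma+\gamma w(\rho).
\end{equation}

Let $\mathsf j(y):=N^{-1}\iota_\e(y/N)$ and $\bar\eta:=\sum_y\mathsf j(y)\eta(y)$, so that $\pi_t^{N,\e}(0)=\bar\eta_t$. The weights are at most $1/(\e N)$, and their sum tends to $1$ as $\e N\to\infty$. For large $\e N$, convexity gives
\begin{equation}\label{jensen}
w(\bar\eta)\le4\sum_y\mathsf j(y)w(\eta(y)),\qquad\sup_\theta\int_0^Tw(\pi^{N,\e}_t(\theta))dt\le8\mc W_N.
\end{equation}

\begin{lemma}\label{lem:le}
Consider a sequence of triples $(N,\e,f)$ along which $\e\to0$ and $\e N\to\infty$, while $ND(f)$ and $\max_xE_f[w(\eta(x))]$ stay bounded. Then $E_f[h(\eta)-H(\bar\eta)]\to0$.
\end{lemma}

\begin{proof}
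Let $\bar g:=\sum_y\mathsf j(y)g(\eta(y))$, and let $Y$ be an independent site with law proportional to $\mathsf j$. Under $f\nu$, the variables $\eta(x)$, $\eta(Y)$, $\bar\eta$, $\bar g$, $h(\eta)$ and $H(\bar\eta)$ are uniformly integrable, by \eqref{small} and \eqref{jensen}. Passing to a subsequence, we may assume that $(\eta|_A,\eta(Y),\bar\eta,\bar g)$ converges in law to some $(\zeta,\zeta',\rho,\phi)$.

For $|F|\le1$ and $|x|,|y|\le\e N$, \eqref{cov} and the Schwarz inequality give
\begin{align*}
&\big|E_f[g(\eta(x))F(\eta-\mf e_x)]-E_f[g(\eta(y))F(\eta-\mf e_y)]\big|\le\varphi E_\nu\big|u_\xi(x)^2-u_\xi(y)^2\big|\\
&\qquad\le\big(4\e ND(f)\big)^{1/2}\big(2E_f[g(\eta(x))+g(\eta(y))]\big)^{1/2}\le C\sqrt\e.
\end{align*}
Take $x\in A$ and $F(\eta)=\one\{\eta|_A=z\}\chi(\bar\eta,\bar g)$, with $z\in\N^A$ and $\chi$ bounded and Lipschitz. Sum over $y$ with the weights $\mathsf j(y)$. The sites $y\in A$ have vanishing weight. By \eqref{LG}, removing a particle changes $\bar\eta$ and $\bar g$ by $O(1/(\e N))$. In the limit we get
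\[
g(z(x)+1)E\big[\one\{\zeta=z+\mf e_x\}\chi(\rho,\phi)\big]=E\big[\phi\,\one\{\zeta=z\}\chi(\rho,\phi)\big].
\]
These relations determine the conditional law of $\zeta$ given $(\rho,\phi)$: it is the marginal of $\tilde\nu_\phi$ on $A$.

The estimates above are uniform in $x$. We may therefore repeat the argument with $\{Y\}$ in place of $A$, and we find that the conditional law of $\zeta'$ is the one-site marginal of $\tilde\nu_\phi$. On the other hand, $E_f[\eta(Y)\chi]=E_f[\bar\eta\chi]/\sum_y\mathsf j(y)$, so $E[\zeta'\mid\rho,\phi]=\rho$. Hence $\phi=\Phi(\rho)$ almost surely, and $E[h(\zeta)]=E[H(\rho)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:repl}]
By a union bound, it suffices to treat $x=0$. Put $V:=h(\eta)-H(\bar\eta)$. By \eqref{small} and \eqref{jensen}, $\int_s^t|V(\eta_r)|dr\le C_\gamma(t-s)+\gamma\mc W_N$ for every $\gamma>0$. In view of \eqref{tail}, it is thus enough to prove the estimate for each fixed $t$. By \eqref{exit}, Chebyshev's inequality and \eqref{FK}, this reduces to
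\[
\varlimsup_{\e\to0}\varlimsup_{N\to\infty}\sup_f\big\{aE_f[V]-ND(f)\big\}\le0
\]
for all $a\in\R$ and $\lambda\ge1$, where $f$ is supported in $\mc G_{\lambda N}$. By \eqref{small}, \eqref{jensen} and \eqref{wf}, we have $aE_f[V]\le C+ND(f)/2$, with $C$ depending on $a$ and $\lambda$ but not on $\e$. Only densities with $ND(f)\le2C$ therefore matter. By \eqref{wf}, Lemma \ref{lem:le} applies to them and gives the claim.
\end{proof}

\section{Proof of the sample path LDP}\label{sec:ldp}

\begin{proof}[Proof of Theorem \ref{thm:main}, sufficiency]
Let $h$ be subcritical and define
\[
\Xi^\e(\pi)(t,\theta):=\int_0^tH(\pi_s^\e(\theta))ds.
\]
If $\pi^n\to\pi$ in $\Omega_T$, the total masses are bounded and $\pi^{n,\e}_s\to\pi^\e_s$ uniformly on $\T$ for almost every $s$. Hence $\Xi^\e$ is continuous from $\Omega_T$ to $C([0,T]\times\T)$. For fixed $\e$, the functions $\Xi^\e(\pi)$ with bounded total mass are equicontinuous, and the mass $\pi_0^N(\T)$ is conserved and exponentially tight. Theorem \ref{thm:repl} therefore implies
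\begin{equation}\label{approx}
\lim_{\e\to0}\varlimsup_{N\to\infty}\frac1N\log\PP\big(\|\Gamma_h^N-\Xi^\e(\pi^N)\|_\infty>\delta\big)=-\infty.
\end{equation}

Apply the lower bound of Theorem \ref{thm:emp} to the open set $\{\|\Xi^\e-\Xi^{\e'}\|_\infty>2\delta\}$. By \eqref{approx}, this set misses any given level set of $I_\alpha$ once $\e$ and $\e'$ are small. Thus $\Xi^\e$ converges uniformly on level sets as $\e\to0$.

To identify the limit, apply the same lower bound to the open set $\{\sup_\theta\int_0^Tw(\pi_t^\e(\theta))dt>8a\}$. By \eqref{jensen} and \eqref{tail}, we obtain
\begin{equation}\label{macro}
\sup_{\e,\theta}\int_0^Tw(\pi_t^\e(\theta))dt\le C(1+I_\alpha(\pi)^2).
\end{equation}
If $I_\alpha(\pi)<\infty$, then $\pi^\e_t(\theta)\to\rho(t,\theta)$ for almost every $t$. The functions $t\mapsto H(\pi_t^\e(\theta))$ are uniformly integrable by \eqref{small} and \eqref{macro}. Hence the limit is $\Xi_h(\pi)$.

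The continuous maps $\pi\mapsto(\pi,\Xi^\e(\pi))$ thus converge uniformly on level sets, and by \eqref{approx} they give exponentially good approximations of $(\pi^N,\Gamma_h^N)$. The joint LDP follows from \cite[Theorem 4.2.23]{dz98}. The contraction principle gives (b) and \eqref{psi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, necessity]
Suppose that $h$ is not subcritical. There are $\zeta_n\in\N^A$ with $k_n\to\infty$ particles and $|h(\zeta_n)|\ge cw(k_n)$. Given $a>0$, let $N_n:=\lceil\sigma(k_n)\rceil$ and $t_n:=a/|h(\zeta_n)|$. Then $t_n\to0$ and $t_nN_n^2k_n\le CaN_n$. By \eqref{freeze},
\begin{equation}\label{jump}
\PP\big(|\Gamma_h^{N_n}(t_n)|=a\big)\ge e^{-C(1+a)N_n}.
\end{equation}
Take $a=1$. If (b) held, the rate function would have infimum at most $2C$ on each closed set $\{\mathsf x:\sup_{t\le\delta}|\mathsf x(t)-\mathsf x(0)|\ge1\}$, $\delta>0$. These sets decrease to the empty set as $\delta\downarrow0$, which contradicts the compactness of level sets.
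\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $h(\eta):=(W\wedge w)(\eta(0))\one\{\eta(1)=0\}$. By \eqref{Hw}, $H(\rho)\le C(1+w(\rho))/Z(\Phi(\rho))$, and $Z(\Phi(\rho))\ge e^{c_0\rho/C_0}$. So $H$ is bounded, and $\psi_h=\infty$ on $[a,\infty)$ for large $a$. However, $h$ is nonnegative and not subcritical. Hence \eqref{jump} gives $\varlimsup_NN^{-1}\log\PP(\Gamma_h^N(T)\ge a)>-\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:super}}\label{sec:super}

Put $M:=(N^2/\log N)^{1/p}$ and $v:=M\log N$. Then $v$ is the speed, and
\[
N^2=vM^{p-1},\qquad M\log M\sim2v/p,\qquad M\ll v\ll N.
\]
An elementary minimization shows that
\begin{equation}\label{Jmin}
J(a_*+b)=\inf_{\mu>0}\Big\{\frac{2\mu}p+\frac{\kappa b}{\Theta_+\mu^{p-1}}\Big\},\qquad b>0.
\end{equation}
For $\e>0$, write $h=h^\le+h^>$, where $h^>:=h\one\{|\eta|_A>\e M\}$. We first show that $h^\le$ does not deviate at speed $v$.

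\begin{lemma}\label{lem:low}
For every $\delta>0$,
\[
\lim_{\e\to0}\varlimsup_{N\to\infty}\frac1v\log\PP\Big(\Big|\int_0^Th^\le(\eta_t)dt-a_*\Big|>\delta\Big)=-\infty.
\]
\end{lemma}

\begin{proof}
For a constant $K\ge1$, let $h_K:=h\one\{|\eta|_A\le K\}$. For a fixed smoothing parameter, Chebyshev's inequality and Lemma \ref{lem:enter} show that $\sup_t|\bar\eta_t-\alpha|$ exceeds a given positive number with probability at most $e^{-cN}$. By Theorem \ref{thm:repl}, the same type of bound holds for $|\int_0^Th_K(\eta_t)dt-TE_\nu[h_K]|$. Such probabilities are negligible at speed $v$, and $TE_\nu[h_K]\to a_*$ as $K\to\infty$.

Next, $|h^\le-h_K|\le C\sum_{x\in A}\eta(x)q(\eta(x))$ for large $N$, where
\[
q(k):=k^{p-1}\min\{1,k|A|/K\}\one\{k\le\e M\}.
\]
We have $q(k+1)\le2^pq(k)$ for $k\ge1$, and $\sup q/\sigma\le C(\e M)^{p-2}/\log N$ for large $N$. Proposition \ref{prop:key} with $\Sigma=\lambda v$ gives
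\[
E_f[\eta(0)q(\eta(0))]\le C/K+C\lambda\e^{p-2}N^2D(f)/v,
\]
with $C$ independent of $K,\lambda,\e$. By \eqref{FK} and \eqref{exit}, for $\delta'>0$,
\[
\PP\Big(\int_0^T\eta_t(0)q(\eta_t(0))dt>\delta'\Big)\le\exp\Big\{-v\,\frac{\delta'-CT/K}{C\lambda\e^{p-2}}\Big\}+CN^4e^{-\lambda v/4}.
\]
Fix $K$ large, and let $N\to\infty$, $\e\to0$ and $\lambda\to\infty$ in this order.
\end{proof}

For $\beta>0$, let $m(\eta):=\sum_x\eta(x)\one\{\eta(x)\ge\beta M\}$ be the mass carried by highly occupied sites, and let $m^*:=\sup_{t\le T}m(\eta_t)$. Define $\tau$ by $e^\tau=\beta M/(2C)$, with $C$ from \eqref{site}. Then $E_\nu[e^{\tau m}]\le(1+2^{1-\beta M})^N\le2$ for large $N$. Hence, for every $\beta>0$ and $\mu\ge0$,
\begin{equation}\label{static}
\nu(m\ge\mu M)\le e^{-(2\mu/p+o(1))v},\qquad\PP(m^*\ge\mu M)\le e^{-(2\mu/p+o(1))v},
\end{equation}
where the second bound uses Lemma \ref{lem:enter}. This is the cost of creating a cluster. The next lemma gives the cost of maintaining it, uniformly in the initial configuration.

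\begin{lemma}\label{lem:lyap}
Fix $\e,\gamma,\mu>0$, and set $\mc G:=\{m\le\mu M\}$ and $\Theta:=\Theta_+\mu^{p-1}/\kappa+\gamma$. For every sufficiently small $\beta$, there is $C$ such that for large $N$, $t\le T$ and $\eta\in\mc G$,
\[
\EE_\eta\Big[\exp\Big\{\frac v\Theta\int_0^t(h^>(\eta_s))_+ds\Big\};\stay_t(\mc G)\Big]\le e^{CM}.
\]
\end{lemma}

\begin{proof}
Let $\beta\le\mu$ and $j_*:=\lceil3p\rceil$. For $0\le j\le j_*$, put $K_j:=2C_04^{j_*-j}\beta M$ and
\[
F_j(\eta):=\frac12\sum_x\sum_{i=1}^{\eta(x)}\log_+\frac{g(i)}{K_j},\qquad u_j(x):=\big(\sqrt{g(\eta(x))}-\sqrt{K_j}\big)_+.
\]
Let $n_j$ be the number of sites with $g(\eta(x))>K_j/2$. These sites contribute to $m$. On $\mc G$ we therefore have $n_j\le\mu/\beta$, and also $\max_x\eta(x)\le\mu M$ and $0\le F_j\le CM$. All estimates below are for $\eta\in\mc G$.

Let $\mc H(F):=N^{-2}e^{-F}L_Ne^F$ and $b(k):=\sqrt{g(k)\vee K_j}$. A jump from $x$ to $y$ multiplies $e^{F_j}$ by $b(\eta(y)+1)/b(\eta(x))$. By \eqref{LG}, $|b(k+1)-b(k)|\le CM^{-1/2}$, and this difference vanishes if $g(k)\le K_j/2$. Replacing $b(\eta(y)+1)$ by $b(\eta(y))$ thus changes $\mc H(F_j)$ by at most $Cn_j$. After this replacement, and with $b_x:=b(\eta(x))$ and $g_x:=g(\eta(x))$, the bond $\{x,y\}$ contributes
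\[
-\frac12(b_y-b_x)\Big(\frac{g_y}{b_y}-\frac{g_x}{b_x}\Big)\le-\frac12(b_y-b_x)^2.
\]
Indeed, if $b_y>b_x$, then $g_y/b_y=b_y$ and $g_x/b_x\le b_x$. We conclude that $\mc H(F_j)\le-\mc D(u_j)+Cn_j$.

The error $n_j$ is absorbed at the next level. If $j<j_*$ and $n_j\ge1$, then $\max u_{j+1}\ge c\sqrt M$, while $u_{j+1}$ has at most $\mu/\beta$ nonzero entries. Thus $n_j\le C\mc D(u_{j+1})/M$. Let $\varrho_j:=(1-M^{-1/2})M^{-j/2}$ and $F:=\sum_j\varrho_jF_j$. Since $\mc H$ is convex, $\mc H(0)=0$ and $\sum_j\varrho_j\le1$, for large $N$ we get
\[
\mc H(F)\le-\varrho_0\mc D(u_0)+C\varrho_{j_*}\le-\varrho_0\mc D(u_0)+CN^{-2}.
\]
The process $\exp\{F(\eta_t)-F(\eta_0)-N^2\int_0^t\mc H(F)(\eta_s)ds\}$ is a mean-one martingale, and $F\ge0$. Consequently,
\begin{equation}\label{mart}
\EE_\eta\big[e^{\varrho_0N^2\int_0^t\mc D(u_0)ds};\stay_t(\mc G)\big]\le e^{CM}.
\end{equation}

It remains to compare $h^>$ with $\mc D(u)$, where $u:=u_0$. Cutting the torus at a zero of $u$ outside $A$, we regard $u$ as a finitely supported function on $\Z$. We have $\|u\|^2\le(\kappa+o(1))\mu M$ and
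\[
|u(x)^2-\kappa\eta(x)|\le\big(C\sqrt{\beta\mu}+o(1)\big)M,
\]
with $C$ independent of $\beta$. By \eqref{hom} and the definition of $\Theta_+$,
\begin{align*}
h(\eta)&\le\kappa^{-p}h_\infty(u^2|_A)+(o_\beta(1)+o(1))M^p\\
&\le(\Theta_+\mu^{p-1}/\kappa+o(1))M^{p-1}\mc D(u)+(o_\beta(1)+o(1))M^p,
\end{align*}
where $o_\beta(1)\to0$ as $\beta\to0$. If $|\eta|_A>\e M$ and $\beta$ is small, then $\|u\|_\infty^2\ge\kappa\e M/(2|A|)$. In that case \eqref{agmon} gives $\mc D(u)\ge cM$, with $c$ independent of $\beta$. Hence $(h^>)_+\le\varrho_0\Theta M^{p-1}\mc D(u)$ for small $\beta$ and large $N$. Since $vM^{p-1}=N^2$, the claim follows from \eqref{mart}.
\end{proof}

\begin{proof}[Proof of the upper bound of Theorem \ref{thm:super}]
Fix $b,\e,\gamma>0$ and $\bar\mu\in\gamma\N$. Choose $\beta$ so that Lemma \ref{lem:lyap} holds for all $\mu\in\{\gamma,2\gamma,\dots,\bar\mu\}$. For each such $\mu$, apply Lemma \ref{lem:enter} with $\mc G=\{m\le\mu M\}$, $\mc B=\{m\ge(\mu-\gamma)M\}$ and $V=v(h^>)_+/\Theta$. Since $U\le e^{CM}=e^{o(v)}$, \eqref{static} gives
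\begin{multline*}
\varlimsup_{N\to\infty}\frac1v\log\PP\Big(\int_0^Th^>(\eta_t)dt\ge b,\ (\mu-\gamma)M\le m^*\le\mu M\Big)\\
\le-\frac{2(\mu-\gamma)}p-\frac b{\Theta_+\mu^{p-1}/\kappa+\gamma}.
\end{multline*}
Sum over $\mu$, use \eqref{static} for $m^*>\bar\mu M$, and let $\bar\mu\to\infty$ and $\gamma\to0$. By \eqref{Jmin}, the event $\int_0^Th^>(\eta_t)dt\ge b$ has probability at most $e^{-(J(a_*+b)+o(1))v}$. By Lemma \ref{lem:low}, the same bound holds for $\Gamma^N_h(T)\ge a_*+b$. The lower tail follows on replacing $h$ by $-h$. Since $J$ is monotone on each side of $a_*$, this proves the bound for closed sets.
\end{proof}

\begin{proof}[Proof of the lower bound of Theorem \ref{thm:super}]
At $a_*$ the lower bound follows from the upper bound. By symmetry, it suffices to consider $a_*+b$ with $b>0$ and $\Theta_+>0$. Fix $\mu>0$ and a finitely supported $u\ge0$ with $\|u\|=1$ and $h_u:=h_\infty(u^2|_A)>0$. Take the density $f$ of \eqref{box}, with $\Lambda$ containing $A$ and the support of $u$, $k_x=\lfloor\mu Mu(x)^2\rfloor$ and $n=\lceil\sqrt M\rceil$.

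For $x\in\Lambda$ we have $\|\phi(\cdot+\mf e_x)-\phi\|^2\le2/n$. Hence $\|\phi_x-\sqrt{\kappa\mu M}u(x)\phi\|=o(\sqrt M)$ for $x$ in or adjacent to $\Lambda$. By \eqref{box},
\[
D(f)=(\kappa\mu\mc D(u)+o(1))M,\qquad\log\|f\|_\infty\le(2\mu/p+o(1))v.
\]
Let $t_N:=b/(\mu^pM^ph_u)$ and $\mathscr H:=\stay_{t_N}(\{f>0\})$. By \eqref{hold},
\begin{equation}\label{PH}
\PP(\mathscr H)\ge\exp\Big\{-v\Big(\frac{2\mu}p+\frac{\kappa b\,\mc D(u)}{\mu^{p-1}h_u}+o(1)\Big)\Big\}.
\end{equation}
If $\e$ is small, then $\int_0^{t_N}h^>(\eta_t)dt=b+o(1)$ on $\mathscr H$.

Fix $\delta>0$. For small $\e$ and large $\bar\mu$, the event in Lemma \ref{lem:low} and the event $m^*>\bar\mu M$ have probability $o(\PP(\mathscr H))$. By the Markov property at $t_N$ and Lemma \ref{lem:lyap}, applied to $h$ and $-h$ with $\bar\mu$ in place of $\mu$,
\[
\PP\Big(\mathscr H,\ m^*\le\bar\mu M,\ \int_{t_N}^T|h^>(\eta_t)|dt>\delta\Big)\le e^{CM-cv}\,\PP(\mathscr H).
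\]
Therefore $\PP(|\Gamma_h^N(T)-a_*-b|<3\delta)\ge\PP(\mathscr H)/2$ for large $N$. Optimizing \eqref{PH} over $u$ and $\mu$ gives \eqref{Jmin}.
\end{proof}

\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

In this section $g(k)=k$. Let $\mathsf P$ be the law of the simple random walk $X$ on $\T_N$ with total jump rate $N^2$ and uniform starting point. Let $\mathsf E$ be the corresponding expectation, and $\mathsf p_r(x):=\mathsf P(X_r=x\mid X_0=0)$. The particle paths form a Poisson process $\omega$ with intensity $\alpha N\mathsf P$.

\subsection{The one-particle problem}

For a bounded measurable $V\ge0$ on $[0,T]$, put
\[
\mc A_V:=N\int_0^TV(t)\one\{X_t=0\}dt,\quad\mc Z_N(V):=\mathsf E[e^{\mc A_V}]-1,\quad\mc N(V):=\int_0^T\frac{V(t)^2\,dt}{\log(e+V(t))}.
\]
Expanding the exponential gives
\begin{equation}\label{series}
\mc Z_N(zV)=\sum_{n\ge1}z^n\int_{0<t_1<\dots<t_n<T}\prod_{i\le n}V(t_i)\prod_{i<n}N\mathsf p_{t_{i+1}-t_i}(0)\,dt_1\cdots dt_n.
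\end{equation}
For $r\le T$ we have $N\mathsf p_r(0)\le C/\sqrt r$, and $N\mathsf p_r(0)$ converges to a limit that is at least $(2\pi r)^{-1/2}$. Hence $\mc Z(zV):=\lim_N\mc Z_N(zV)$ exists and is entire in $z$. The next proposition identifies $\mf c^2$ as a sharp constant.

\begin{proposition}\label{prop:MT}
{\rm(i)} If $b<\mf c^2$, there are $C,\gamma>0$ such that $\mc Z_N(V)\le C\int_0^TV(e+V)^{1-\gamma}dt$ for all $N\ge2$ and all $V$ with $\mc N(V)\le b$.

{\rm(ii)} If $b>\mf c^2$, there are bounded $V_n\ge0$ with $\mc N(V_n)\le b$, $|\{V_n>0\}|\to0$ and $\mc Z(V_n)\to\infty$.
\end{proposition}

Both parts use the kernel $\mathsf k(z):=(2\pi(1-e^{-z}))^{-1/2}$, which satisfies
\begin{equation}\label{laplace}
\int_0^\infty e^{-\mu z}\mathsf k(z)dz=1/\mf y(\mu),\qquad\mu>0.
\end{equation}
Let $\mathsf n$ be the standard Gaussian density. The Ornstein--Uhlenbeck process with Dirichlet form $\frac12\int(U')^2\mathsf n$ in $L^2(\mathsf n)$ has transition density $\mathsf k(z)$ from $0$ to $0$ at time $z$. By \eqref{laplace}, its resolvent kernel with respect to $\mathsf n$ equals $1/(\mf y(\mu)\mathsf n(0))$ at $(0,0)$. This kernel reproduces point values, so the Schwarz inequality gives
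\begin{equation}\label{OU}
\mf y(\mu)\mathsf n(0)U(0)^2\le\frac12\int(U')^2\mathsf n+\mu\int U^2\mathsf n.
\end{equation}
We need a discrete counterpart. For $0<r\le T$ and a number $V\ge0$, define
\[
\lambda_r(V):=\sup\Big\{NV\mathsf p_r(0)u(0)^2-\frac{N^2}4\sum_x(\mathsf p_r(x)+\mathsf p_r(x+1))(\nabla u(x))^2:\ \sum_x\mathsf p_r(x)u(x)^2=1\Big\}.
\]

\begin{lemma}\label{lem:eig}
Let $\gamma,R>0$. Then:
\begin{enumerate}
\item[(a)] $\lambda_r(V)\le NV$.
\item[(b)] $\lambda_r(V)\le\frac12(1+\gamma)V^2+C_\gamma V/\sqrt r$.
\item[(c)] There is $r_0\in(0,1\wedge T)$ such that $r\lambda_r(\mf y(\mu)/\sqrt r)\le\mu+\gamma$ whenever $\mf y(\mu)\le R$ and $1/(r_0N^2)\le r\le r_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. For (b), the Fourier series of $\mathsf p_r$ and the bound $\mathsf p_{r/2}(0)\le C\mathsf p_r(0)$ give $\mathsf p_r(0)-\mathsf p_r(x)\le Cx^2\mathsf p_r(0)/(N^2r)$. So there is $c_\gamma\le1/(4\sqrt T)$ such that $\mathsf p_r(x)\ge P:=\mathsf p_r(0)/\sqrt{1+\gamma}$ for $|x|\le\ell:=\lfloor c_\gamma N\sqrt r\rfloor$. Let $V':=\sqrt{1+\gamma}\,V$ and take norms on $\{-\ell,\dots,\ell\}$. By \eqref{agmon}, the expression in the supremum is at most
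\[
P\Big(NV'u(0)^2-\frac{N^2}2\|\nabla u\|^2\Big)\le P\|u\|^2\Big(\frac{(V')^2}2+\frac{NV'}{2\ell+1}\Big).
\]
Since $P\|u\|^2\le1$ and $2\ell+1\ge c_\gamma N\sqrt r$, this proves (b).

If (c) fails, it fails along a sequence with $r\to0$, $N^2r\to\infty$ and $\mu$ convergent. Choose normalized functions $u$ that violate the bound, and let $U(z):=u(N\sqrt r\,z)$, interpolated linearly. By the local central limit theorem, $N\sqrt r\,\mathsf p_r(x)/\mathsf n(x/(N\sqrt r))\to1$, uniformly for bounded $x/(N\sqrt r)$. The expression in the supremum is positive, so $\int_{-L}^L(U')^2\le C_LU(0)^2$ for each $L$. By \eqref{agmon} and the normalization, $U(0)^2\le C+C\|U'\|_{L^2[-1,1]}$. Thus the functions $U$ are bounded in $H^1_{\rm loc}(\R)$. A weak limit point satisfies $\int U^2\mathsf n\le1$ and $\mf y(\mu)\mathsf n(0)U(0)^2-\frac12\int(U')^2\mathsf n\ge\mu+\gamma$. This contradicts \eqref{OU}.
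\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:MT} (i)]
Suppose first that $e+V\le e^L$. Let
\[
u_r(x):=\mathsf E\big[e^{N\int_r^TV(t)\one\{X_t=0\}dt}\,\big|\,X_r=x\big],\qquad Q(V):=u_0(0).
\]
As in the parabolic frequency method \cite{poo96}, we consider $S(r):=\sum_x\mathsf p_r(x)u_r(x)^2$. The forward equation for $\mathsf p$ and the backward equation for $u$ give $-S'(r)\le2\lambda_r(V(r))S(r)$. Since $S(0)=Q(V)^2$ and $S(T)=1$, we obtain
\[
\log Q(V)\le\int_0^T\lambda_r(V(r))dr.
\]
Given $\gamma>0$, choose $R$ with $C_\gamma/R\le\gamma/2$ in Lemma \ref{lem:eig} (b), and then $r_0$ as in (c). At times with $V(r)\sqrt r>R$, part (b) gives
\[
\lambda_r(V(r))\le\frac{1+2\gamma}2V(r)^2\le\frac{(1+2\gamma)L}2\,\frac{V(r)^2}{\log(e+V(r))}.
\]
Consider the times with $V(r)\sqrt r\le R$. Those with $r\le1/(r_0N^2)$ contribute a bounded amount by (a). Those with $r\le e^{-2L}$ or $r\ge r_0$ contribute a bounded amount by (b). For the others, put $s(r):=\min\{1,L^{-1}\log(e+R/\sqrt r)\}$, which is at least $L^{-1}\log(e+V(r))$. By (c) and the definition of $\mf m$,
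\[
\lambda_r(V(r))\le\frac{V(r)^2}{2s(r)}+\frac{\mf m(s(r))+\gamma}r\le\frac L2\,\frac{V(r)^2}{\log(e+V(r))}+\frac{\mf m(s(r))+\gamma}r.
\]
For $r=e^{-2Ls}$ with $s\in[0,1]$, we have $s(r)\le s+L^{-1}\log(e+R)$. Since $\mf m$ is bounded and nondecreasing, integration yields
\[
\log Q(V)\le L\Big(\frac{1+2\gamma}2\mc N(V)+2\int_0^1\mf m(s)ds+2\gamma\Big)+C,
\]
with $C$ depending only on $\gamma$ and $T$.

By the Markov property and reversibility, $\mathsf E[e^{\mc A_V}\mid X_t=0]=Q(V(t+\cdot))Q(V(t-\cdot))$, where $V$ is extended by zero. The values of $\mc N$ for the two factors add up to $\mc N(V)\le b$, and $4\int_0^1\mf m=1-\mf c^2/2$. Taking $\gamma$ small, we find $\gamma'\in(0,1)$ such that
\begin{equation}\label{pinned}
\mathsf E[e^{\mc A_V}\mid X_t=0]\le Ce^{(1-\gamma')L}\qquad\text{for all }t\in[0,T].
\end{equation}

For general $V$, let $V_j:=V\one\{e+V\le e^j\}$, so that $V_1=0$. By convexity, \eqref{pinned} and $\mathsf P(X_t=0)=1/N$,
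\[
\mc Z_N(V_{j+1})-\mc Z_N(V_j)\le\mathsf E\big[\mc A_{V_{j+1}-V_j}e^{\mc A_{V_{j+1}}}\big]\le C\int_0^T(V_{j+1}-V_j)(e+V)^{1-\gamma'}dt.
\]
Summing over $j$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:MT} (ii)]
We first construct $s_0>0$ and a step function $\mu:[s_0,1]\to(0,\infty)$ with
\begin{equation}\label{step}
4\int_{s_0}^1\mu(s)ds>1,\qquad4\int_{s_0}^1\frac{\mf y(\mu(s))^2}sds<b.
\end{equation}
By \eqref{watson}, for $s<1$ the supremum defining $\mf m(s)$ is attained at some $\mu_*(s)$. This is a subgradient of the convex function $s\mf m(s)$. Hence $\mu_*$ is nondecreasing and $\varsigma:=1/4-\int_0^1\mu_*\ge0$. Moreover,
\[
\int_0^1\frac{\mf y(\mu_*(s))^2}{2s}ds=\int_0^1\mu_*-\int_0^1\mf m=\frac{\mf c^2}8-\varsigma.
\]
Let $\mu$ be a close approximation of $\mu_*$ on $[s_0,1-s_0]$, and let $\mu=(\varsigma+\gamma)/s_0$ on $(1-s_0,1]$. On the latter interval use $\mf y(\mu)^2/2\le\mu$. As $s_0\to0$, the left-hand sides in \eqref{step} tend to $1+4\gamma$ and are asymptotically at most $\mf c^2+8\gamma$, respectively. Thus \eqref{step} holds for small $\gamma$ and $s_0$.

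For large $L$, define $V_L(T/2\pm r):=\mf y(\mu(s))/\sqrt r$ if $r=e^{-2Ls}$ with $s\in[s_0,1]$, and $V_L:=0$ elsewhere. Then $|\{V_L>0\}|\to0$. Since $\log(e+V_L)=Ls+O(1)$, $\mc N(V_L)$ converges to the left-hand side of the second inequality in \eqref{step}.

Bound the limiting kernel in \eqref{series} from below by $(2\pi r)^{-1/2}$, and keep only the terms with points on both sides of $T/2$. Fix the distance $r=e^{-z}$ of the innermost point on one side. Summing over the other points on that side produces a factor $\mathsf q(z)$ that solves
\[
\mathsf q(z)=1+\int_0^\infty\mathsf y(z-z')\mathsf q(z-z')\mathsf k(z')dz',
\]
where $\mathsf y(z):=\mf y(\mu(z/(2L)))$ on $[2Ls_0,2L]$ and $\mathsf y:=0$ elsewhere. Restricting both innermost points to $z\in[2L-1,2L]$, we get
\begin{equation}\label{Zlow}
\mc Z(V_L)\ge c\,e^{-L}\inf_{[2L-1,2L]}\mathsf q^2.
\end{equation}

Fix $\gamma\in(0,1)$. By \eqref{laplace}, there is $\ell\ge1$ such that $\mf y(\mu_i)\int_{1/\ell}^\ell e^{-(1-\gamma)\mu_iz}\mathsf k(z)dz\ge1$ for each value $\mu_i$ of $\mu$. Let $[z_i,z_{i+1}]$ be a step of $\mathsf y$, and suppose that $\mathsf q\ge q_i$ on $[z_i,z_i+\ell]$. Induction in increments of $1/\ell$ gives $\mathsf q(z)\ge q_ie^{(1-\gamma)\mu_i(z-z_i-\ell)}$ on the whole step. Since $\mathsf k\ge(2\pi)^{-1/2}$, all later values of $\mathsf q$ are at least $c\inf_{[z_{i+1}-1,z_{i+1}]}\mathsf q$. The number of steps is fixed, so the infimum of $\mathsf q$ on $[2L-1,2L]$ is at least $c\exp\{2L(1-\gamma)\int\mu\}$. For small $\gamma$, \eqref{step} and \eqref{Zlow} give $\mc Z(V_L)\to\infty$.
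\end{proof}

We record that, for $0<\gamma<1$ and uniformly over $V$ with $\mc N(V)\le b$,
\begin{equation}\label{ui}
\int_0^TV(e+V)^{1-\gamma}dt\to0\quad\text{as }|\{V>0\}|\to0.
\end{equation}
This holds because the integrand is $o(V^2/\log(e+V))$ as $V\to\infty$.

\subsection{The particle system}

Write $\Gamma:=\int_0^Tw(\eta_t(0))dt$. Fix $\pi$ with $I_\alpha(\pi)<\infty$. Put $a_\pi:=\int_0^TH(\rho(t,0))dt$, which is finite by \eqref{Hw}, \eqref{macro} and Fatou's lemma. Let $\mathscr B_r:=\{d(\pi^N,\pi)\le r\}$. For subcritical $h'$ and $\delta>0$, the upper bound and the goodness in Theorem \ref{thm:main} give
\begin{equation}\label{local}
\lim_{r\to0}\varlimsup_{N\to\infty}\frac1N\log\PP\big(\mathscr B_r,\ |\Gamma_{h'}^N(T)-\Xi_{h'}(\pi)(T,0)|\ge\delta\big)=-\infty.
\end{equation}

\begin{lemma}\label{lem:up}
For $b\ge0$,
\[
\lim_{r\to0}\varlimsup_{N\to\infty}\frac1N\log\PP(\mathscr B_r,\ \Gamma\ge a_\pi+b)\le-I_\alpha(\pi)-\mf c\sqrt b.
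\]
\end{lemma}

\begin{proof}
By \eqref{tail}, we may intersect the event with $\{\Gamma\le a_1\}$ for a large constant $a_1$. Fix $\delta,\ell>0$ and $0<\vartheta<\mf c$. For a large integer $K$, let
\[
w_K(k):=(k-K)_+^2\log(e+k),\qquad Y:=\int_0^Tw_K(\eta_t(0))dt.
\]
The function $(w-w_K)(\eta(0))$ is subcritical and at most $w(\eta(0))$. By \eqref{local}, it is enough to estimate the probability of $\mathscr B_r\cap\{Y\ge b-\delta,\ \Gamma\le a_1\}$, for one value of $K$ independent of $r$. Define
\[
\Psi(\omega):=\exp\big\{N\vartheta\sqrt{\delta+Y}-N\ell\,d(\pi^N,\pi)\big\}\one\{\Gamma\le a_1\},\qquad V(t):=\frac{\vartheta\,\nabla w_K(\eta_t(0))}{2\sqrt{\delta+Y}}.
\]
Adding a path $X$ to $\omega$ does not decrease $\Gamma$. By concavity of the square root,
\begin{equation}\label{add}
\Psi(\omega+\delta_X)\le e^\ell e^{\mc A_V(X)}\Psi(\omega).
\end{equation}

We next estimate $V$ on $\{\Gamma\le a_1\}$. Choose $\gamma>0$ with $\gamma^2a_1\le\delta$ and $\vartheta(1+\gamma)^2<\mf c$. We have $\nabla w_K(k)=0$ for $k<K$, so $|\{V>0\}|\le a_1/w(K)$. If $K$ is large and $k:=\eta_t(0)\ge K$, then
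\[
V(t)\le\frac{\vartheta(1+\gamma)}{\sqrt{\delta+Y}}\max\{k-K,\gamma k\}\log(e+k),
\]
and the right-hand side is at least $k$. Since $z^2/\log(e+z)$ is increasing,
\[
\mc N(V)\le\vartheta^2(1+\gamma)^2\,\frac{Y+\gamma^2a_1}{\delta+Y}\le\vartheta^2(1+\gamma)^2.
\]
Thus $\mc N((1+\gamma)V)\le\vartheta^2(1+\gamma)^4<\mf c^2$. By Proposition \ref{prop:MT} (i) and \eqref{ui}, $\mc Z_N((1+\gamma)V)\to0$ as $K\to\infty$, uniformly in $N$ and $\omega$.

Now write
\[
Y=\sum_{X\in\omega}\int_0^T\frac{w_K(\eta_t(0))}{\eta_t(0)}\one\{X_t=0\}dt,
\]
and note that $w_K(k+1)/(k+1)\le\nabla w_K(k)$ by convexity. The Mecke formula \cite[Theorem 4.1]{lp18} reads $\EE\sum_{X\in\omega}F(\omega,X)=\alpha N\,\EE\,\mathsf E[F(\omega+\delta_X,X)]$. Together with \eqref{add}, it gives
\[
\EE[Y\Psi]\le C\,\EE\big[\Psi\,\mathsf E[\mc A_Ve^{\mc A_V}]\big]\le\frac C\gamma\,\EE\big[\Psi\,\mc Z_N((1+\gamma)V)\big],
\]
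with $C$ independent of $K$. Fix $K$ so large that the right-hand side is at most $(\delta/2)\EE[\Psi]$. By Markov's inequality,
\[
\EE[\Psi]\le2\EE[\Psi;Y\le\delta]\le2e^{N\vartheta\sqrt{2\delta}}\,\EE\big[e^{-N\ell d(\pi^N,\pi)}\big].
\]
On the event to be estimated, $\Psi\ge e^{N(\vartheta\sqrt b-\ell r)}$. By Varadhan's lemma, the exponential rate of its probability is at most
\[
-\vartheta\sqrt b+\ell r+\vartheta\sqrt{2\delta}-\inf_{\pi'}\{I_\alpha(\pi')+\ell\,d(\pi',\pi)\}.
\]
Let $r\to0$, and then $\delta\to0$, $\ell\to\infty$ and $\vartheta\to\mf c$. The infimum tends to $I_\alpha(\pi)$ by lower semicontinuity.
\end{proof}

\begin{lemma}\label{lem:down}
For $b\ge0$ and $r,\delta>0$,
\[
\varliminf_{N\to\infty}\frac1N\log\PP(\mathscr B_r,\ \Gamma>a_\pi+b-\delta)\ge-I_\alpha(\pi)-\mf c\sqrt b.
\]
\end{lemma}

\begin{proof}
We first show that a cluster can be built from any density $\e>0$, in the sense that
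\begin{equation}\label{bubble}
\varliminf_{N\to\infty}\frac1N\log\PP_\e(\Gamma\ge b)\ge-\mf c\sqrt b.
\end{equation}
Let $\vartheta>\mf c$ and $\gamma\in(0,1)$, and take $V_n$ from Proposition \ref{prop:MT} (ii) with $\mc N(V_n)\le\vartheta^2$. At times when $\eta_t(0)\ge(e+V_n)^{1-\gamma}$, we have $(1-\gamma)\log(e+V_n)\le\log(e+\eta_t(0))$. By the Schwarz inequality,
\[
S_n:=\int_0^TV_n(t)\eta_t(0)dt\le\vartheta\sqrt{\frac\Gamma{1-\gamma}}+\int_0^TV_n(e+V_n)^{1-\gamma}dt.
\]
Put $a:=\vartheta\sqrt{b/(1-\gamma)}+2\gamma$. By \eqref{ui}, we can fix $n$ so large that $S_n>a-\gamma$ implies $\Gamma\ge b$, and that $\e\int_0^TV_n\le a\le\e\mc Z(V_n)$.

Under $\PP_\e$, the scaled logarithmic moment generating function of $S_n$ converges to $z\mapsto\e\mc Z(zV_n)$. This function is smooth and convex. It is nonnegative for $z\ge0$, and by the choice of $n$ it is at least $za$ for $z\le0$ and for $z\ge1$. Its Legendre transform at $a$ is therefore at most $a$. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{dz98} gives $\varliminf_NN^{-1}\log\PP_\e(S_n>a-\gamma)\ge-a$. Letting $\gamma\to0$ and $\vartheta\to\mf c$ proves \eqref{bubble}.

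Now split $\omega$ into independent Poisson processes $\omega^1$ and $\omega^2$, with densities $\alpha-\e$ and $\e$. The probability that $\omega^2$ has more than $rN/2$ particles is at most $(2e\e/r)^{rN/2}$. For small $\e$, the bound \eqref{bubble} thus remains true when this event is excluded.

For $\omega^1$, apply Theorem \ref{thm:main} to the bounded function $w(\eta(0))\wedge K$, with $K$ large. By monotone convergence, with probability at least $e^{-N(I_{\alpha-\e}(\pi)+o(1))}$ the empirical measure of $\omega^1$ is within $r/2$ of $\pi$ and $\Gamma(\omega^1)>a_\pi-\delta$. Since $w$ is superadditive, $\Gamma(\omega)\ge\Gamma(\omega^1)+\Gamma(\omega^2)$. Multiply the two probabilities and let $\e\to0$, noting that
\[
I_{\alpha-\e}(\pi)=I_\alpha(\pi)+\pi_0(\T)\log\frac\alpha{\alpha-\e}-\e.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
The pair $(\pi^N,\Gamma)$ is exponentially tight, by Theorem \ref{thm:emp} and \eqref{tail}. By \cite[Theorem 4.1.11 and Lemma 1.2.18]{dz98}, it suffices to show that the upper and lower exponential rates of $\PP(\mathscr B_r,|\Gamma-a|<\delta)$ tend to minus the asserted value as $r,\delta\to0$.

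If $I_\alpha(\pi)=\infty$, this follows from Theorem \ref{thm:emp}. If $a<a_\pi$, it follows from \eqref{local} with $h'=w(\eta(0))\wedge K$ and $K$ large. Finally, let $a=a_\pi+b$ with $b\ge0$. The upper rate is given by Lemma \ref{lem:up} if $b>0$, and by Theorem \ref{thm:emp} if $b=0$. For the lower rate, write
\[
\PP(\mathscr B_r,|\Gamma-a|<\delta)=\PP(\mathscr B_r,\Gamma>a-\delta)-\PP(\mathscr B_r,\Gamma\ge a+\delta).
\]
Lemma \ref{lem:down} bounds the first term from below. Since $\mf c>0$, Lemma \ref{lem:up} shows that the second term is exponentially smaller when $r$ is small. This completes the proof.
\end{proof}

\end{document}
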